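\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\R}{\mathbb R}

\title{On the classical limit of the nonlocal volume spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a closed Riemannian manifold $(M^{n+1},g)$, $n\geq1$, with volume spectrum $\{\omega_p\}_{p\geq1}$. Let $\{\omega_{p,s}\}_{p\geq1}$ be the min-max values of the fractional $s$-perimeter, studied by Caselli--Florit-Simon--Serra and Florit-Simon. We show that the nonlocal spectrum recovers the volume spectrum as $s\uparrow1$, uniformly in $p$:
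\[
\sup_{p\geq1}
\left|
\frac\pi2(1-s)\frac{\omega_{p,s}}{p^{s/(n+1)}}-\frac{\omega_p}{p^{1/(n+1)}}
\right|
\leq C(1-s)\log\frac1{1-s}.
\]
An ellipsoid shows that this rate is optimal. It follows that the constant in the nonlocal Weyl law, multiplied by $\frac\pi2(1-s)$, converges to the Liokumovich--Marques--Neves constant. The proof combines heat smoothing with a coarea inequality for families whose error is linear in the number of parameters.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $(M^{n+1},g)$ is a smooth, closed, connected Riemannian manifold and $n\geq1$. We write $H_\tau$ for its heat semigroup and heat kernel, and $\{\phi_j\}$ for an orthonormal basis of Laplace eigenfunctions with eigenvalues $\lambda_j$.

A \emph{sign function} is a measurable map $\vartheta:M\to\{-1,1\}$. We denote by
\[
\Per(\vartheta):=\tfrac12|D\vartheta|(M)
\]
the perimeter of $\{\vartheta=-1\}$. A \emph{symmetric complex} is a finite simplicial complex $X$ with a free simplicial involution $x\mapsto-x$. Put
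\[
\omega(X):=\inf_\vartheta\ \sup_{x\in X}\Per(\vartheta_x),
\]
where $x\mapsto\vartheta_x$ ranges over the odd $L^1$-continuous families of sign functions. Let $\cX_p$ be the class of $p$-dimensional symmetric complexes for which the class $\alpha\in H^1(X/\pm;\mathbb Z_2)$ of the double cover satisfies $\alpha^p\neq0$. For $X\in\cX_p$, the boundaries $\partial\{\vartheta_x=-1\}$ form a $p$-sweepout, and
\[
\omega_p(M,g)=\inf_{X\in\cX_p}\omega(X)
\]
is the \emph{volume spectrum} of Gromov \cite{Gromov}. As in \cite{Talipov}, we do not require that sweepouts have no concentration of mass. By Section 5 in Zhou \cite{ZhouDisc}, this does not affect $\omega_p$.

Nonlocal minimal surfaces were introduced by Caffarelli--Roquejoffre--Savin \cite{CRS}. On a closed manifold, the relevant energy for $0<s<1$ is
\begin{equation}\label{eq:energy}
\begin{split}
\cE_s(u)
&:=\frac12\sum_j\lambda_j^{s/2}\langle u,\phi_j\rangle^2\\
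&=\frac{c_s}4\int_0^\infty\!\!\iint_{M\times M}\bigl(u(y)-u(y')\bigr)^2H_\tau(y,y')\,dy\,dy'\,\frac{d\tau}{\tau^{1+s/2}},
\end{split}
\end{equation}
where $c_s:=(s/2)/\Gamma(1-s/2)$. For a sign function, $\cE_s(\vartheta)$ is the \emph{fractional $s$-perimeter} of $\{\vartheta=-1\}$. Its min-max theory is set up through the fractional Allen--Cahn energy
\[
\cE_{s,\varepsilon}(u):=\cE_s(u)+\frac1{4\varepsilon^s}\int_M(1-u^2)^2 .
\]
For a symmetric complex $X$, let
\[
\omega_s^\varepsilon(X):=\inf_u\ \sup_{x\in X}\cE_{s,\varepsilon}(u_x),
\]
where $u$ ranges over the odd continuous maps from $X$ to $H^{s/2}(M)\setminus\{0\}$ with $|u_x|\leq1$. These numbers are nondecreasing as $\varepsilon\downarrow0$. The \emph{nonlocal $p$-width} is
\[
\omega_{p,s}(M,g):=\lim_{\varepsilon\downarrow0}\ \inf_{X\in\cX_p}\omega_s^\varepsilon(X).
\]

The two spectra have parallel theories. Gromov \cite{Gromov} and Guth \cite{Guth} showed that $\omega_p$ has order $p^{1/(n+1)}$, and Liokumovich--Marques--Neves \cite{LMN} obtained the Weyl law
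\[
\omega_p\sim a_n\Vol(M)^{n/(n+1)}p^{1/(n+1)} .
\]
Chodosh--Mantoulidis \cite{CM} found that $a_1=\sqrt\pi$. On the nonlocal side, Caselli--Florit-Simon--Serra \cite{CFS} constructed infinitely many $s$-minimal hypersurfaces in every closed manifold, with $s$-perimeters of order $(1-s)^{-1}p^{s/(n+1)}$. Florit-Simon \cite{Florit} proved the Weyl law
\begin{equation}\label{eq:nonlocal-weyl}
\omega_{p,s}\sim a_{n,s}\Vol(M)^{(n+1-s)/(n+1)}p^{s/(n+1)} .
\end{equation}
Building on Chan--Dipierro--Serra--Valdinoci \cite{CDSV}, he also proved that in dimension three the min-max $s$-minimal surfaces subconverge to classical minimal surfaces as $s\uparrow1$. This gave a new proof of generic density and equidistribution.

For a single set, the limit $s\uparrow1$ is described by the work of Bourgain--Brezis--Mironescu \cite{BBM} and D\'avila \cite{Davila}. For minimizers, it is described by the $\Gamma$-convergence theorem of Ambrosio--De Philippis--Martinazzi \cite{ADM}; see \cite{DPPP} for recent finer asymptotics. However, $\Gamma$-convergence alone does not control min-max values. For the local Allen--Cahn energy, the identification of the limiting min-max values with $\omega_p$ is due to Guaraco \cite{Guaraco} and Gaspar--Guaraco \cite{GG} in one direction, and to Dey \cite{Dey} in the other. Talipov \cite{TalipovHalf} treated the half-volume spectrum. To our knowledge, the nonlocal counterpart has remained open.

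\begin{question}\label{q:main}
Do the renormalized nonlocal widths converge to the volume spectrum as $s\uparrow1$? Does this limit commute with the limit $p\to\infty$?
\end{question}

We answer both parts affirmatively, in every dimension and for every metric.

\begin{theorem}\label{thm:main}
There is $C=C(M,g)$ such that, for all $p\geq1$ and $\frac12\leq s<1$,
\[
-C(1-s)\log\frac1{1-s}
\ \leq\
\frac\pi2(1-s)\frac{\omega_{p,s}}{p^{s/(n+1)}}-\frac{\omega_p}{p^{1/(n+1)}}
\ \leq\
C(1-s).
\]
In particular,
\[
\lim_{s\uparrow1}\frac\pi2(1-s)\,\omega_{p,s}(M,g)=\omega_p(M,g).
\]
\end{theorem}

The logarithm cannot be removed, even for a fixed $p$ and a positively curved real-analytic metric.

\begin{proposition}\label{prop:ellipsoid}
On the ellipsoid $\{y_1^2+y_2^2+z^2/100=1\}\subset\R^3$ we have $\omega_2=4\pi$ and, as $s\uparrow1$,
\[
\frac\pi2(1-s)\,\omega_{2,s}\leq4\pi-\pi(1-s)\log\frac1{1-s}+O(1-s).
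\]
\end{proposition}

Theorem \ref{thm:main} relates the constants in the two Weyl laws.

\begin{corollary}\label{cor:weyl}
For every $n\geq1$,
\[
\frac\pi2(1-s)\,a_{n,s}=a_n+O\Bigl((1-s)\log\frac1{1-s}\Bigr).
\]
In particular, $(1-s)a_{1,s}\to2/\sqrt\pi$.
\end{corollary}

It also transfers Zhou's multiplicity one theorem \cite{Zhou} to the nonlocal approximation.

\begin{corollary}\label{cor:multiplicity}
Let $3\leq n+1\leq7$. For a $C^\infty$-generic metric and every $p$, there is exactly one way to write
\begin{equation}\label{eq:realization}
\lim_{s\uparrow1}\frac\pi2(1-s)\,\omega_{p,s}=\sum_jm_j\,\mathcal H^n(\Sigma_j)
\end{equation}
with positive integers $m_j$ and distinct connected closed embedded minimal hypersurfaces $\Sigma_j$. All $m_j$ equal $1$, and $\sum_j\operatorname{index}(\Sigma_j)=p$.
\end{corollary}

Thus, for a generic metric, any limit of min-max $s$-minimal hypersurfaces that satisfies the energy identity \eqref{eq:realization} has multiplicity one and is independent of the subsequence. Limits of this kind are constructed in dimension three in \cite{Florit}.

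The main tool is a coarea inequality for families. For $w\in C^1(M;[-1,1])$, set
\[
V(w):=\frac12\int_M|\nabla w|,
\qquad
N(w):=\int_M\sqrt{1-w^2}.
\]

\begin{theorem}\label{thm:rounding}
There is $C=C(M,g)$ with the following property. Let $p\geq1$ and $0<r\leq1$. Let $X$ be a symmetric complex of dimension at most $p$, and let $w:X\to C^1(M;[-1,1])$ be odd and continuous. Then there is an odd $L^1$-continuous family of sign functions such that, for every $x\in X$,
\[
\Per(\vartheta_x)\leq V(w_x)+C\Bigl(\frac{N(w_x)}r+p\,r^n\Bigr).
\]
\end{theorem}

The coefficient of $V$ is exactly $1$, as in the coarea formula. At the other extreme, $w\equiv0$ and $r=p^{-1/(n+1)}$ give the Gromov--Guth bound
\begin{equation}\label{eq:gromov-guth}
\omega(X)\leq C_1p^{1/(n+1)},\qquad C_1=C_1(M,g).
\end{equation}

\begin{remark}\label{rem:classes}
Theorem \ref{thm:main} does not depend on the choice of min-max class. We prove the estimate for each symmetric complex of dimension at most $p$ separately; see \eqref{eq:fixed-X}. It therefore covers odd images of $S^p$, with $\omega(S^p)$ in place of $\omega_p$. It also holds if only sign functions are admitted in the definition of $\omega_{p,s}$, because the upper bound uses no other competitors.
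\end{remark}

\medskip
\noindent\textbf{Outline.}
Section \ref{sec:discussion} lists some open questions. Section \ref{sec:ellipsoid} bounds the $s$-perimeter from above and proves Proposition \ref{prop:ellipsoid}. Section \ref{sec:comparison} contains the proofs of Theorems \ref{thm:rounding} and \ref{thm:main} and of the corollaries.

The difficult half of Theorem \ref{thm:main} is the lower bound. A set of finite $s$-perimeter may have infinite perimeter, so a nonlocal sweepout has to be regularized. For a fixed $p$, one could use compactness and Almgren--Pitts interpolation, in the manner of \cite{Guaraco,GG}. This would give neither a rate nor uniformity in $p$.

We start instead from the two devices in Talipov's proof of the filtration formula \cite{Talipov}. The first is to apply the heat flow to a whole family of sign functions, which preserves continuity and oddness. The second is to interpolate on a colored barycentric subdivision by a selector that switches between the vertex data only a bounded number of times.

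In our setting, the heat flow turns a nonlocal sweepout into smooth functions $v_x$ that are close to $\pm1$ on most of $M$. Their total variation is bounded by the renormalized energy, with the sharp constant. Each $v_x$ then has a level set of the desired area, but the level cannot in general be chosen continuously in $x$.

We therefore push the functions toward $\pm1$ gradually. In each ball of radius $r$ we replace $w$ by $w+b(1-w^2)$, where $b$ is a bump function of either sign. Up to a cutoff error, the bounds for $V$ and $N$ change linearly in $b$, and $N$ has an additional gain of order $b^2$. Hence one of the two signs is favorable. The selector chooses the signs continuously and leaves at most $p$ balls undecided, which costs $Cpr^n$. These costs are summable as $r$ decreases geometrically.

The polynomial selector in \cite{Talipov} allows $p2^{p+1}$ switching levels. To bring the count down to $p$, we use a variant modeled on the Alexander--Whitney diagonal. The iteration resembles the rounding method of Beck--Fiala \cite{BF}, and the balance between $1/r$ and $pr^n$ is the one in Guth's bend-and-cancel argument \cite{Guth}.

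\section{Discussion and open questions}
\label{sec:discussion}

In Proposition \ref{prop:ellipsoid}, the logarithm comes from two nearby sheets which partly cancel in the $s$-perimeter. The interaction of such sheets is analyzed in \cite{CDSV}. Corollary \ref{cor:multiplicity} suggests that the phenomenon is not generic.

\begin{question}
Let $3\leq n+1\leq7$, and let $g$ be generic. Is $\frac\pi2(1-s)\omega_{p,s}=\omega_p+O(1-s)$ for each fixed $p$?
\end{question}

We do not know whether the logarithm survives the limit $p\to\infty$.

\begin{question}
Is $\frac\pi2(1-s)a_{n,s}=a_n+O(1-s)$?
\end{question}

Finally, by Remark \ref{rem:classes}, the nonlocal widths defined by spheres and by cohomology have the same classical limit exactly when the following question has a positive answer.

\begin{question}
Is $\omega(S^p)=\omega_p(M,g)$ for every $p$?
\end{question}

\section{The upper bound and an ellipsoid}
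\label{sec:ellipsoid}

From now on,
\[
\kappa:=1-s\in(0,\tfrac12],
\]
and $C$ denotes constants that depend only on $(M,g)$. Since $c_s$ is smooth and positive on $[\frac12,1]$ and $c_1=1/(2\sqrt\pi)$,
\begin{equation}\label{eq:cs}
(2\sqrt\pi\,c_s)^{\pm1}\leq1+C\kappa .
\end{equation}
For a bounded function $u$, put
\[
Q_\tau(u):=\iint_{M\times M}|u(y)-u(y')|\,H_\tau(y,y')\,dy\,dy' .
\]
By \eqref{eq:energy}, every sign function satisfies
\begin{equation}\label{eq:energy-sign}
\cE_s(\vartheta)=\frac{c_s}2\int_0^\infty Q_\tau(\vartheta)\,\frac{d\tau}{\tau^{1+s/2}} .
\end{equation}

We express $Q_\tau$ through the geodesic flow $\Phi_\rho$ on the unit tangent bundle $SM$. Normalize the Liouville measure so that each fiber has mass one, and regard functions on $M$ as functions on $SM$. Set
\[
D_\rho(u):=\int_{SM}|u\circ\Phi_\rho-u|,
\qquad
G_\tau(z):=(4\pi\tau)^{-(n+1)/2}e^{-|z|^2/4\tau},\quad z\in\R^{n+1}.
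\]
By the short-time expansion of the heat kernel \cite{MP,Rosenberg}, for $d(y,y')$ less than half the injectivity radius,
\[
H_\tau(y,y')=G_\tau(\exp_y^{-1}y')\bigl(1+O(d(y,y')^2+\tau)\bigr)+O(\tau),
\]
and $H_\tau(y,y')=O(\tau)$ elsewhere. The Jacobian of $\exp_y$ is $1+O(|z|^2)$. Hence the measures $H_\tau(y,y')\,dy'$ and $(\exp_y)_\#(G_\tau\,dz)$ differ by at most $C\tau$ in total variation. In polar coordinates, this gives
\begin{equation}\label{eq:heat-geodesic}
\left|Q_\tau(u)-\int_{\R^{n+1}}G_\tau(z)D_{|z|}(u)\,dz\right|\leq C\tau
\qquad(|u|\leq1,\ 0<\tau\leq1).
\end{equation}
Let $\gamma$ be the mean of $|\xi_1|$ over $\xi\in S^n$. Then
\begin{equation}\label{eq:moments}
\gamma\int G_\tau|z|\,dz=\int G_\tau|z_1|\,dz=2\sqrt{\tau/\pi},
\qquad
\int G_\tau|z|^2\,dz=2(n+1)\tau .
\end{equation}

\begin{lemma}\label{lem:upper}
Let $\vartheta$ be a sign function, and let $m(\vartheta)$ be the smaller of the volumes of $\{\vartheta=1\}$ and $\{\vartheta=-1\}$. For $0<T\leq1$,
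\begin{equation}\label{eq:upper}
\frac\pi2\kappa\,\cE_s(\vartheta)
\leq(1+C\kappa)\,T^{\kappa/2}\Per(\vartheta)+C\kappa\bigl(1+m(\vartheta)T^{-s/2}\bigr).
\end{equation}
Moreover, an $L^1$-continuous family of sign functions with bounded perimeter is continuous in $H^{s/2}(M)$.
\end{lemma}

\begin{proof}
If $u$ is smooth, integration along geodesics and the invariance of the Liouville measure give $D_\rho(u)\leq\gamma\rho\int_M|\nabla u|$. By approximation, $D_\rho(\vartheta)\leq2\gamma\rho\Per(\vartheta)$. So \eqref{eq:heat-geodesic} and \eqref{eq:moments} imply
\begin{equation}\label{eq:Q-upper}
Q_\tau(\vartheta)\leq\frac4{\sqrt\pi}\sqrt\tau\,\Per(\vartheta)+C\tau
\qquad(0<\tau\leq1).
\end{equation}
Also, $Q_\tau(u)\leq2\|u-c\|_{L^1}$ for every constant $c$. Hence $Q_\tau(\vartheta)\leq4m(\vartheta)$ for all $\tau$. In \eqref{eq:energy-sign}, use the first bound for $\tau<T$ and the second for $\tau>T$. The coefficient of $T^{\kappa/2}\Per(\vartheta)$ is
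\[
\frac\pi2\kappa\cdot\frac{c_s}2\cdot\frac4{\sqrt\pi}\cdot\frac2\kappa=2\sqrt\pi\,c_s ,
\]
and \eqref{eq:upper} follows from \eqref{eq:cs}.

Now let $\vartheta_k\to\vartheta$ in $L^1$ with bounded perimeters. Then $Q_\tau(\vartheta_k-\vartheta)\to0$ for each $\tau$. By \eqref{eq:Q-upper}, these quantities are bounded by a fixed multiple of $\min\{\sqrt\tau,1\}$. Dominated convergence gives
\[
\cE_s(\vartheta_k-\vartheta)\leq c_s\int_0^\infty Q_\tau(\vartheta_k-\vartheta)\,\frac{d\tau}{\tau^{1+s/2}}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ellipsoid}]
For $x\in S^2$, let
\[
\vartheta_x:=\sgn(x_0+x_1z+x_2z^2).
\]
This family is odd and $L^1$-continuous. Each interface consists of at most two horizontal circles, and the circle at height $z$ has length $2\pi\sqrt{1-z^2/100}$. Thus $\omega_2\leq4\pi$.

\medskip
\noindent\textbf{Claim 1.} $\omega_2>2\pi$.

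Consider the bands $\{0<\pm z<8\}$, with the angle $\theta$ and the height $z$ as coordinates. Take any odd continuous family on a complex $X\in\cX_2$. Since $\alpha^2\neq0$, every odd map $X\to\R^2$ has a zero. So some member $\vartheta$ of the family has mean zero on each band with respect to $d\theta\,dz$.

Suppose that $\vartheta$ has perimeter less than $2\pi$ in one band, measured in the flat metric $d\theta^2+dz^2$. By slicing (see Section 3.11 in \cite{AFP}), $\vartheta$ is constant on a set of vertical segments of positive measure. A horizontal circle on which $\vartheta$ is not constant contains at least two jumps. Hence $\vartheta$ is constant on a set of horizontal circles of measure greater than $8-\pi>4$. By Fubini's theorem, almost all of these circles carry the same sign as the constant segments. This contradicts the vanishing of the mean.

On the bands, the induced metric is at least $\frac9{25}(d\theta^2+dz^2)$. Therefore $\Per(\vartheta)\geq2\cdot\frac35\cdot2\pi$, which proves the claim.

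\medskip
\noindent\textbf{Claim 2.} Every closed geodesic of length at most $4\pi$ lies in the equator.

Along a unit-speed geodesic,
\[
z''=-\frac\mu{100}z,
\qquad
\mu=\frac{y_1'^2+y_2'^2+z'^2/100}{y_1^2+y_2^2+z^2/10^4}>0 .
\]
If the geodesic is closed, integrating this equation shows that $z$ vanishes somewhere. If its length is at most $4\pi$, it follows that $|z|\leq2\pi$, and so $\mu\leq2$. Wirtinger's inequality gives
\[
\frac1{16}\int z^2\leq\int z'^2=\frac1{100}\int\mu z^2\leq\frac1{50}\int z^2 .
\]
Hence $z\equiv0$, as claimed.

\medskip
By Theorem 1.2 in Chodosh--Mantoulidis \cite{CM}, every $p$-width of a closed surface is a finite sum of lengths of closed geodesics, with repetitions allowed. The two claims now give $\omega_2=4\pi$.

It remains to estimate $\cE_s(\vartheta_x)$ for small $\kappa$. If $\Per(\vartheta_x)\leq4\pi-\sqrt\kappa$, then \eqref{eq:upper} with $T=1$ gives
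\[
\frac\pi2\kappa\,\cE_s(\vartheta_x)\leq4\pi-\sqrt\kappa+C\kappa .
\]
Otherwise the interface consists of two circles, both at distance at most $C\kappa^{1/4}$ from the equator. Then $m(\vartheta_x)\leq C\kappa^{1/4}$, and \eqref{eq:upper} with $T=\sqrt\kappa$ gives
\[
\frac\pi2\kappa\,\cE_s(\vartheta_x)\leq4\pi\kappa^{\kappa/4}+C\kappa
\leq4\pi-\pi\kappa\log\frac1\kappa+C\kappa .
\]
For small $\kappa$, the last bound holds in both cases. By Lemma \ref{lem:upper} the family is admissible for $\omega_s^\varepsilon(S^2)$, and $\cE_{s,\varepsilon}=\cE_s$ on sign functions. This proves the proposition.
\end{proof}

\section{Comparison of the two spectra}
\label{sec:comparison}

We begin with the selector. The coloring is the one used in Section 4 of \cite{Talipov}.

\begin{lemma}\label{lem:selector}
Let $X$ be a symmetric complex of dimension at most $p$. Let $f_1,\ldots,f_J:X\to\R$ be odd and continuous, and let $\eta>0$. There are odd continuous functions $b_1,\ldots,b_J:X\to[-1,1]$ such that, at every $x\in X$,
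\begin{itemize}
\item[(i)] $\sum_jb_j(x)f_j(x)\leq\eta$;
\item[(ii)] $|b_j(x)|=1$ for all but at most $p$ indices $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Pass to an iterated barycentric subdivision in which each $f_j$ oscillates by at most $\eta/J$ on every simplex. Color each vertex by the dimension of the simplex of the previous subdivision whose barycenter it is. The coloring is invariant under the involution, and the vertices of a simplex have distinct colors. Since no vertex is fixed, we can choose signs $\sigma_j(v)\in\{-1,1\}$ with
\[
\sigma_j(-v)=-\sigma_j(v),\qquad\sigma_j(v)f_j(v)\leq0 .
\]

Let $x$ lie in a simplex $[v_0,\ldots,v_k]$ whose vertices are listed by increasing color, and let $\beta_0,\ldots,\beta_k$ be its barycentric coordinates. Cut $[0,J]$ into consecutive intervals $I_0,\ldots,I_k$ of lengths $J\beta_0,\ldots,J\beta_k$. Define
\[
b_j(x):=\sum_{i=0}^k\bigl|I_i\cap[j-1,j]\bigr|\,\sigma_j(v_i).
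\]
Vertices with $\beta_i=0$ do not affect this formula. So it defines a continuous function on $X$, which is odd because the coloring is invariant.

The number $b_j(x)$ is a convex combination of the $\sigma_j(v_i)$, and $\sigma_j(v_i)f_j(x)\leq\eta/J$ for each $i$. This gives (i). Finally, $|b_j(x)|=1$ unless one of the $k\leq p$ cut points lies in $(j-1,j)$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rounding}]
For $0<r\leq1$, choose a maximal $r$-separated set $\{q_i\}\subset M$. The balls $B_i:=B_r(q_i)$ cover $M$, and $\Vol(B_i)\leq Cr^{n+1}$. Choose smooth functions $\chi_i:M\to[0,1]$ with
\[
\chi_i=1\text{ on }B_i,\qquad\operatorname{spt}\chi_i\subset B_{2r}(q_i),\qquad|\nabla\chi_i|\leq2/r .
\]
By volume comparison, there is $K=K(M,g)$, independent of $r$, such that each ball $B_{2r}(q_i)$ meets fewer than $K$ of the others. We can therefore split the indices into classes $\mathcal I_1,\ldots,\mathcal I_K$ so that the $\chi_i$ in each class have disjoint supports. Set
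\[
U_k:=\bigcup_{i\in\mathcal I_k}B_i,
\qquad
A:=48(K+1)4^K,
\qquad
\Psi_r(w):=V(w)+\frac ArN(w).
\]

\medskip
\noindent\textbf{Step 1: the basic move.}
Let $w,b\in C^1(M)$ with $|w|\leq1$ and $|b|\leq\frac14$. Put
\[
w^+:=w+b(1-w^2),\qquad d:=\sqrt{1-w^2}.
\]
Then
\[
1-(w^+)^2=d^2\bigl((1-bw)^2-b^2\bigr),
\]
and the last factor lies in $[\frac12,\frac{25}{16}]$. Hence $|w^+|\leq1$, and $d^+:=\sqrt{1-(w^+)^2}$ satisfies
\begin{equation}\label{eq:d-comparable}
\tfrac12d\leq d^+\leq2d .
\end{equation}
Since $1-bw\leq\frac54$, we have $(1-bw)^2-b^2\leq(1-bw-b^2/3)^2$. Therefore
\[
d^+\leq d\bigl(1-bw-b^2/3\bigr).
\]
Next, $\nabla w^+=(1-2bw)\nabla w+d^2\nabla b$ and $1-2bw>0$, so
\[
|\nabla w^+|\leq(1-2bw)|\nabla w|+d\,|\nabla b| .
\]
Integrating the last two inequalities, we obtain
\begin{equation}\label{eq:move}
\Psi_r(w^+)\leq\Psi_r(w)-\int_Mbw\Bigl(|\nabla w|+\frac Ard\Bigr)+\frac12\int_Md\,|\nabla b|-\frac A{3r}\int_Md\,b^2 .
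\end{equation}

\medskip
\noindent\textbf{Step 2: one class of balls.}
Let $w:X\to C^1(M;[-1,1])$ be odd and continuous, and fix $k$. For $i\in\mathcal I_k$, the function
\[
f_i(x):=-\frac14\int_M\chi_i\,w_x\Bigl(|\nabla w_x|+\frac Ard_x\Bigr)
\]
is odd and continuous on $X$. Let $b_i(x)$ be given by Lemma \ref{lem:selector} with $\eta=r^n$. Apply Step 1 to $w_x$ with
\[
b:=\frac14\sum_{i\in\mathcal I_k}b_i(x)\chi_i .
\]
The resulting family $w^+$ is again odd and continuous in $C^1(M)$.

The linear term in \eqref{eq:move} equals $\sum_ib_i(x)f_i(x)\leq r^n$. The supports of the $\chi_i$ are disjoint, so $|\nabla b|\leq1/(2r)$. Moreover, $b^2=\frac1{16}$ on all but at most $p$ of the balls $B_i$, $i\in\mathcal I_k$. Since $d_x\leq1$, this gives
\[
\int_Md_x\,b^2\geq\frac1{16}\int_{U_k}d_x-Cp\,r^{n+1}.
\]
Thus, for every $x\in X$,
\begin{equation}\label{eq:one-class}
\Psi_r(w^+_x)\leq\Psi_r(w_x)+\frac{N(w_x)}{4r}-\frac A{48r}\int_{U_k}d_x+Cp\,r^n .
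\end{equation}

\medskip
\noindent\textbf{Step 3: one scale.}
Perform Step 2 successively for $k=1,\ldots,K$, and call the resulting family $\widehat w$. By \eqref{eq:d-comparable}, at every stage the function $d$ is pointwise between $2^{-K}$ and $2^K$ times its initial value. The sets $U_k$ cover $M$. Adding the inequalities \eqref{eq:one-class} therefore gives
\begin{align*}
\Psi_r(\widehat w_x)
&\leq\Psi_r(w_x)+\Bigl(K2^K-\frac{2^{-K}A}{48}\Bigr)\frac{N(w_x)}r+Cp\,r^n\\
&=\Psi_r(w_x)-\frac{2^KN(w_x)}r+Cp\,r^n\\
&\leq\Psi_r(w_x)-\frac{N(\widehat w_x)}r+Cp\,r^n .
\end{align*}
Put $\zeta:=A/(A+1)<1$. Since $\Psi_{\zeta r}=\Psi_r+N/r$, we conclude that
\begin{equation}\label{eq:one-scale}
\Psi_{\zeta r}(\widehat w_x)\leq\Psi_r(w_x)+Cp\,r^n .
\end{equation}
Each move changes $w$ by at most $d$ pointwise, so also
\begin{equation}\label{eq:displacement}
\|\widehat w_x-w_x\|_{L^1}\leq K2^KN(w_x).
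\end{equation}

\medskip
\noindent\textbf{Step 4: passing to the limit.}
Let $w^0:=w$ and $r_j:=\zeta^jr$. Obtain $w^{j+1}$ from $w^j$ by Step 3 at scale $r_j$. Since $n\geq1$, we have $\sum_jr_j^n\leq Cr^n$. Hence \eqref{eq:one-scale} gives
\begin{equation}\label{eq:all-scales}
V(w^j_x)+\frac A{r_j}N(w^j_x)\leq\Psi_r(w_x)+Cp\,r^n
\end{equation}
for all $j$ and $x$.

The right-hand side is bounded on $X$, so $\sup_xN(w_x^j)$ decays geometrically. By \eqref{eq:displacement}, the functions $w_x^j$ converge in $L^1$, uniformly in $x$. The limit $\vartheta_x$ is odd and $L^1$-continuous in $x$. It is a sign function because
\[
\int_M\bigl(1-(w^j_x)^2\bigr)\leq N(w_x^j)\longrightarrow0 .
\]
The theorem now follows from \eqref{eq:all-scales} and the lower semicontinuity of the total variation.
\end{proof}

The next lemma is a quantitative form, on a manifold, of the lower bound in the Bourgain--Brezis--Mironescu formula \cite{BBM,Davila}.

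\begin{lemma}\label{lem:heat}
Let $|u|\leq1$, $0<t\leq\kappa$ and $0<\tau\leq1$. Then
\[
\frac4{\sqrt\pi}\sqrt\tau\;V(H_tu)\leq(1+C\kappa)\,Q_\tau(u)+\frac{C\tau}{\kappa^2t}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be a smooth vector field with $|Z|\leq1$. Let $Y$ be its evolution for time $t$ under the Hodge heat equation $\partial_tY=\Delta Y-\operatorname{Ric}(Y)$. Then $\dv Y=H_t\dv Z$, and hence
\begin{equation}\label{eq:duality}
\int_M\langle\nabla H_tu,Z\rangle=-\int_Mu\,\dv Y .
\end{equation}
The maximum principle and the standard parabolic derivative estimates give
\[
|Y|\leq1+Ct,\qquad|\nabla Y|^2+|\nabla^2Y|\leq C/t .
\]

For $e\in\R^{n+1}$ and $\xi\in S^n$, let $F(e,\xi)$ be the convolution of $|e|\sgn\langle e,\xi\rangle$, in the variable $e$, with a radial mollifier at scale $\kappa$. The function $F$ is smooth and invariant under simultaneous orthogonal transformations of $e$ and $\xi$. It satisfies
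\[
|F(e,\xi)|\leq|e|+\kappa,
\qquad
|\partial_e^jF(e,\xi)|\leq C(1+|e|)\kappa^{-j}\quad(j=1,2).
\]
The mean over $\xi$ of $|e|\sgn\langle e,\xi\rangle\,\xi$ is $\gamma e$. This is linear in $e$, so the mean of $F(e,\xi)\xi$ is also $\gamma e$.

Define $a\in C^\infty(SM)$ by $a(y,\xi):=F(Y(y),\xi)$, and let dots denote derivatives along the geodesic flow. In a parallel frame along a geodesic, $\xi$ is constant. Therefore
\[
|a|\leq1+C\kappa,\qquad|\ddot a|\leq\frac C{\kappa^2t}.
\]
For smooth $f$ on $M$, the invariance of the Liouville measure gives
\[
\int_{SM}f\dot a=-\int_{SM}\langle\nabla f,\xi\rangle a=-\gamma\int_M\langle\nabla f,Y\rangle=\gamma\int_Mf\,\dv Y .
\]
By density, the first and last expressions also agree for $f=u$. Using invariance again, followed by Taylor's formula and \eqref{eq:duality}, we find for every $\rho>0$ that
\begin{align*}
(1+C\kappa)D_\rho(u)
&\geq\int_{SM}(u\circ\Phi_\rho-u)\,a
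=\int_{SM}u\,(a\circ\Phi_{-\rho}-a)\\
&\geq\gamma\rho\int_M\langle\nabla H_tu,Z\rangle-\frac{C\rho^2}{\kappa^2t}.
\end{align*}
Taking the supremum over $Z$ yields
\[
2\gamma\rho\,V(H_tu)\leq(1+C\kappa)D_\rho(u)+\frac{C\rho^2}{\kappa^2t}.
\]
Now put $\rho=|z|$, integrate against $G_\tau(z)\,dz$, and use \eqref{eq:heat-geodesic} and \eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\Lambda:=p^{1/(n+1)}$. We will find $\varepsilon_0=\varepsilon_0(M,g,p,s)>0$ such that, for $\varepsilon<\varepsilon_0$ and every symmetric complex $X$ of dimension at most $p$,
\begin{equation}\label{eq:fixed-X}
-C\kappa\log\frac1\kappa
\leq\frac\pi2\kappa\,\frac{\omega_s^\varepsilon(X)}{\Lambda^s}-\frac{\omega(X)}\Lambda
\leq C\kappa .
\end{equation}
The theorem follows by taking the infimum over $X\in\cX_p$ and then letting $\varepsilon\downarrow0$.

\medskip
\noindent\textbf{Step 1: the upper bound.}
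By Lemma \ref{lem:upper}, every odd $L^1$-continuous family of sign functions with bounded perimeter is admissible for $\omega_s^\varepsilon(X)$. Applying \eqref{eq:upper} with $T=\Lambda^{-2}$, we get
\[
\frac\pi2\kappa\,\omega_s^\varepsilon(X)\leq(1+C\kappa)\Lambda^{-\kappa}\omega(X)+C\kappa\Lambda^s .
\]
Together with \eqref{eq:gromov-guth}, this gives the second inequality in \eqref{eq:fixed-X}.

\medskip
\noindent\textbf{Step 2: heat smoothing.}
Let $u$ be admissible for $\omega^\varepsilon_s(X)$, and set
\[
P:=\frac\pi2\kappa\sup_{x\in X}\cE_{s,\varepsilon}(u_x).
\]
The first inequality in \eqref{eq:fixed-X} will follow from
\begin{equation}\label{eq:goal}
\omega(X)\leq\Lambda^\kappa P+C\Lambda\kappa\log\frac1\kappa .
\end{equation}
By \eqref{eq:gromov-guth}, we may assume that $P\leq C_1\Lambda^s$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:delta}
\int_M(1-u_x^2)\leq\delta:=C\bigl(\varepsilon^s\Lambda^s/\kappa\bigr)^{1/2}.
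\end{equation}
For fixed $p$ and $s$, the number $\delta$ tends to zero with $\varepsilon$, independently of $X$ and $u$. Choose the scales
\[
t:=\kappa^{16}\Lambda^{-2},
\qquad
\tau_1:=\kappa^{36}\Lambda^{-2},
\qquad
\tau_0:=\kappa^{2/\kappa}\tau_1 .
\]
Then choose $\varepsilon_0$ so small that, for $\varepsilon<\varepsilon_0$,
\begin{equation}\label{eq:eps-choice}
\delta\leq\kappa^3,\qquad\delta\,\tau_0^{-s/2}\tau_1^{-\kappa/2}\leq\kappa .
\end{equation}
The family $v_x:=H_tu_x$ is odd and continuous in $C^1(M;[-1,1])$.

\medskip
\noindent\textbf{Step 3: estimates for the smoothed family.}
We claim that, for every $x\in X$,
\begin{equation}\label{eq:V-bound}
V(v_x)\leq\Lambda^\kappa P+C\Lambda\kappa\log\frac1\kappa
\end{equation}
and
\begin{equation}\label{eq:almost-sign}
\int_M(1-v_x^2)\leq C\kappa^3 .
\end{equation}

Let $h,h'\in[-1,1]$ and $\ell:=|h-h'|$. If $h$ and $h'$ have the same sign, then $\ell\leq(1-|h|)+(1-|h'|)$. Otherwise $2-\ell=(1-|h|)+(1-|h'|)$. In both cases,
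\[
2\ell-\ell^2=\ell(2-\ell)\leq2(1-h^2)+2(1-h'^2).
\]
Applying this in \eqref{eq:energy} and using \eqref{eq:delta}, we obtain
\[
\cE_s(u_x)\geq\frac{c_s}2\int_{\tau_0}^{\tau_1}\bigl(Q_\tau(u_x)-2\delta\bigr)\frac{d\tau}{\tau^{1+s/2}} .
\]
Multiply the inequality of Lemma \ref{lem:heat} by $\frac\pi4\kappa c_s\tau^{-1-s/2}$ and integrate over $[\tau_0,\tau_1]$. Since
\[
\int_{\tau_0}^{\tau_1}\tau^{-1+\kappa/2}\,d\tau=\frac2\kappa(1-\kappa)\,\tau_1^{\kappa/2},
\]
the result is
\[
2\sqrt\pi\,c_s(1-\kappa)\,\tau_1^{\kappa/2}\,V(v_x)
\leq(1+C\kappa)P+C\delta\,\tau_0^{-s/2}+\frac{C\tau_1^{1-s/2}}{\kappa t}.
\]
By \eqref{eq:cs} and \eqref{eq:eps-choice}, it follows that
\[
V(v_x)\leq(1+C\kappa)\,\tau_1^{-\kappa/2}P+C\kappa+\frac{C\sqrt{\tau_1}}{\kappa t}.
\]
Our choice of scales gives
\[
\frac{\sqrt{\tau_1}}{\kappa t}=\kappa\Lambda,
\qquad
\tau_1^{-\kappa/2}=\kappa^{-18\kappa}\Lambda^\kappa\leq\Bigl(1+C\kappa\log\frac1\kappa\Bigr)\Lambda^\kappa .
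\]
As $\Lambda^\kappa P\leq C_1\Lambda$ and $\kappa\leq\frac12$, this proves \eqref{eq:V-bound}.

For \eqref{eq:almost-sign}, we use the inequality $1-e^{-h}\leq h^{s/2}$ for $h\geq0$. It gives
\begin{align*}
\int_M(1-v_x^2)
&=\int_M(1-u_x^2)+\sum_j(1-e^{-2t\lambda_j})\langle u_x,\phi_j\rangle^2\\
&\leq\delta+2(2t)^{s/2}\cE_s(u_x)
\leq\kappa^3+C\kappa^{8s-1}.
\end{align*}
Since $s\geq\frac12$, the claim is proved.

\medskip
\noindent\textbf{Step 4: rounding.}
Choose a smooth odd function $\psi:[-1,1]\to[-1,1]$ with $\psi=1$ on $[1-\kappa,1]$ and $0\leq\psi'\leq1+3\kappa$. This is possible because $(1+3\kappa)(1-\kappa)>1$. The family $w_x:=\psi(v_x)$ is odd and continuous in $C^1(M;[-1,1])$. By Step 3,
\[
V(w_x)\leq(1+3\kappa)V(v_x)\leq\Lambda^\kappa P+C\Lambda\kappa\log\frac1\kappa
\]
and
\[
N(w_x)\leq\Vol\{|v_x|<1-\kappa\}\leq\frac1\kappa\int_M(1-v_x^2)\leq C\kappa^2 .
\]
Apply Theorem \ref{thm:rounding} with $r:=\kappa/\Lambda$. The error terms satisfy
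\[
\frac{N(w_x)}r\leq C\kappa\Lambda,
\qquad
p\,r^n=\kappa^n\Lambda\leq\kappa\Lambda .
\]
We obtain an odd $L^1$-continuous family of sign functions on $X$ whose perimeters are bounded by the right-hand side of \eqref{eq:goal}. This proves \eqref{eq:goal}, and with it the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weyl}]
Apply Theorem \ref{thm:main} to the cubical flat torus of volume one. Let $p\to\infty$, using \eqref{eq:nonlocal-weyl} and the Weyl law of \cite{LMN}. The last assertion follows from $a_1=\sqrt\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:multiplicity}]
By Theorem \ref{thm:main}, the left-hand side of \eqref{eq:realization} is $\omega_p$. For a generic metric, Zhou \cite{Zhou} and Marques--Neves \cite{MNIndex} proved that $\omega_p$ is the area of a closed embedded minimal hypersurface with multiplicity one and Morse index $p$. For a generic metric, the areas of distinct connected closed embedded minimal hypersurfaces are also linearly independent over $\mathbb Z$; see Section 8 in \cite{MNIndex}. Hence this is the only representation of $\omega_p$ of the form \eqref{eq:realization}.
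\end{proof}

\end{document}
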